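# WHITE NOISE APPROXIMATION FOR NONNECESSARILY GAUSSIAN NOISE: A CHARACTERIZATION

Claude

*Autonomous unpublished manuscript*

For signals in a Besov ball of smoothness $m>1/p$, we determine all noise laws for which regression is asymptotically equivalent, in Le Cam's sense, to Gaussian white noise. They are the laws with a density whose square root has second differences of order $o(t^{1+1/(2m)})$ in $L^2$. Finite Fisher information is therefore not enough: with Laplace noise, equivalence holds if and only if $m>1$. The size of the failure is also quantified.

*AMS subject classifications.* Primary 62B15; secondary 62G08, 62G20.

*Key words and phrases.* Asymptotic equivalence, Besov spaces, non-Gaussian noise, thresholding.

**1. Introduction.** We observe

$$X_i=f(i/n)+e_i,\qquad i=1,\dots,n,\tag{1.1}$$

where $n$ is a power of two and the $e_i$ are i.i.d. with a known but arbitrary law $\mu$. The signal is a function on $[0,1]$ with

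$$\|f\|_{B^m_{p,q}}\le A,\qquad 1\le p,q\le\infty,\quad m>1/p,\quad A>0.\tag{1.2}$$

Such an $f$ is continuous. We set $s=m+1/2-1/p$. The model to which (1.1) is to be compared is

$$dY(x)=f(x)\,dx+\sigma n^{-1/2}\,dW(x),\qquad 0\le x\le1,\tag{1.3}$$

where $W$ is a Brownian motion.

Let $H(P,Q)\in[0,\sqrt2]$ be the $L^2$ distance between the square roots of the densities of $P$ and $Q$, and let $\rho=1-H^2/2$ be the affinity. For two families $\mathcal P=(P_f)$ and $\mathcal Q=(Q_f)$, put

$$\operatorname{def}(\mathcal P,\mathcal Q)=\inf_K\sup_fH(KP_f,Q_f),$$

the infimum being over Markov kernels. The distance between $\mathcal P$ and $\mathcal Q$ is the larger of the two deficiencies, and $\Delta_n(\sigma)$ denotes the distance between (1.1) and (1.3) over the ball (1.2). Total variation lies between $H^2/2$ and $H$. Hence $\Delta_n\to0$ is Le Cam's asymptotic equivalence: the two models have asymptotically the same attainable risks in all decision problems with loss bounded by one.

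For wavelet thresholding under quadratic loss, non-Gaussian and Gaussian noise were compared by Neumann and Spokoiny [16], Delyon and Juditsky [9], and Averkamp and Houdré [2]. In [2], finitely many moments are shown to give the Gaussian performance, and a median filter recovers the Gaussian rate under heavy tails. It is also observed there that Bernoulli or uniform noise allows faster rates, and suggested that the smoothness of the noise density plays a role. This leads one to ask for which noise laws the whole Gaussian theory applies.

For Gaussian noise, Brown and Low [6] proved equivalence over Hölder balls with $m>1/2$. For other noise, the closest result is that of Grama and Nussbaum [12], again for Hölder balls. They assume a positive density $g$ such that $\sqrt g$ has an $L^2$ Taylor remainder $O(t^{1+\delta})$ with $\delta>1/(2m)$, together with moments of order greater than $2(2m+1)/(2m-1)$ for an extended score. The exponent $1/(2m)$ thus goes back to their sufficient condition. Cai and Zhou [8] obtained a Gaussian approximation for binned medians, rather than for the full data. Meister and Reiß [15] showed that jumps of the density at the ends of its support lead to Poisson limits. Obstructions caused by the signal class appear in [7, 19]. To our knowledge, no obstruction caused by the noise was known when the Fisher information is finite and $m>1/2$.

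We give a necessary and sufficient condition on $\mu$, valid for every ball (1.2). Section 2 states it and proves its necessity, which is the main point of the paper. Section 3 proves sufficiency, using a quantile filter and wavelet thresholding to localize the problem. Section 4 examines the size of the distance on both sides of the threshold. A local approximation needed in Section 3 is proved in the Appendix. Throughout, $c$ and $C$ are positive constants which may change from line to line and do not depend on $n$ or on the signal.

**2. A smoothness condition on the noise.** When $\mu$ has a density $g$, write $\psi=\sqrt g$ and

$$\nabla_t^2\psi=\psi(\cdot+t)-2\psi+\psi(\cdot-t),\qquad\omega(t)=\|\nabla_t^2\psi\|_2 .$$

The Fisher information is $I=4\|\psi'\|_2^2$ if $\psi$ has a weak derivative in $L^2$, and $I=\infty$ in all other cases. Here is the main result.

THEOREM 2.1. *Let $\mu$ be any probability law on $\mathbb R$, and let the signal range over* (1.2). *The following are equivalent.*

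(i) *$\Delta_n(\sigma_n)\to0$ for some sequence $\sigma_n>0$.*

(ii) *$\mu$ has a density, and*

$$\omega(t)=o\big(t^{1+1/(2m)}\big)\qquad\text{as }t\downarrow0.\tag{2.1}$$

(iii) *$I<\infty$ and $\Delta_n(I^{-1/2})\to0$.*

The condition involves no moment of the noise and does not depend on $p$, $q$ or $A$. By Plancherel's identity and Fatou's lemma, $\liminf_{t\to0}\omega(t)/t^2>0$, so (2.1) contains the classical restriction $m>1/2$. The theorem gives the following.

| Noise | Order of $\omega(t)^2$ | Equivalence holds |
|---|---|---|
| Gaussian, logistic, Cauchy | $t^4$ | iff $m>1/2$ |
| Laplace | $t^3$ | iff $m>1$ |
| $g\propto\exp(-\lvert x\rvert^\alpha)$, $1/2<\alpha<3/2$ | $t^{2\alpha+1}$ | iff $m>1/(2\alpha-1)$ |
| Gamma of shape $2<\alpha<4$ | $t^\alpha$ | iff $m>1/(\alpha-2)$ |
| Uniform | $t$ | never |

If $\psi$ lies in the Sobolev space of order one but in none of higher order, then $I<\infty$ and equivalence fails for every $m$.

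One elementary fact will be used repeatedly. The difference quotients of $\psi$ with steps $t$ and $2t$ are at $L^2$ distance $\omega(t)/(2|t|)$. Therefore, if $\omega(t)=O(t^{1+c})$ for some $c>0$, then $I<\infty$ and

$$\|\psi(\cdot+t)-\psi-t\psi'\|_2\le\sum_{j\ge1}2^{j-1}\omega(2^{-j}t).\tag{2.2}$$

To prove necessity, we pass from the whole sample to one block of observations, and then from the block to one observation. Product subexperiments are a standard tool for nonequivalence [7]. We need them in the following Hellinger form, which is a classical counterpart of the multiplicativity of the fidelity of recovery [3].

LEMMA 2.2. *Let $\mathcal P$ and $\mathcal Q$ be families of Lebesgue densities on Euclidean spaces, indexed by a finite set $\Theta$. Index their $D$-fold products by $\Theta^D$. Let $\varepsilon$ be the infimum of $\max_\theta H(KP_\theta,Q_\theta)$ over kernels having a transition density. Then*

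$$1-\tfrac12\operatorname{def}(\mathcal P^{\otimes D},\mathcal Q^{\otimes D})^2\le\Big(1-\frac{\varepsilon^2}{4|\Theta|}\Big)^D.$$

PROOF. Take $\theta$ uniform. Let $\mathbb Q$ and $\mathbb P_K$ be the joint laws of $\theta$ and an observation from $Q_\theta$ and $KP_\theta$, respectively. For functions $1/2\le w(\theta,y)\le2$, set

$$F(K,w)=\tfrac12\int w\,d\mathbb P_K+\tfrac12\int w^{-1}\,d\mathbb Q .$$

Pointwise minimization gives $\min_wF(K,w)\le1-H^2(\mathbb P_K,\mathbb Q)/4$. The function $F$ is affine in $K$. It is convex and lower semicontinuous in $w$, which ranges over a weak-star compact subset of $L^\infty$. By the minimax theorem [11], some $w$ satisfies $\sup_KF(K,w)\le1-\varepsilon^2/(4|\Theta|)$.

Modify $w$ on a null set so that $y\mapsto(w(\theta,y))_\theta$ takes its values in its essential range $\mathcal R$. Approximating $\mathcal R$ by a finite subset shows that

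$$b:=\sup_K\int w\,d\mathbb P_K=\int\max_{v\in\mathcal R}\frac1{|\Theta|}\sum_\theta v_\theta p_\theta(x)\,dx .$$

Hence, for any kernel between the product families, the expectation of $\prod_{k\le D}w(\theta_k,y_k)$ is at most $b^D$. By Cauchy–Schwarz, the affinity of the two joint laws is at most

$$\Big(b\int w^{-1}d\mathbb Q\Big)^{D/2}\le\Big(\sup_KF(K,w)\Big)^D.$$

This affinity is the average over $\Theta^D$ of the individual affinities, and the claim follows. □

The next lemma is a discrete analogue of an integration by parts inequality for square roots; compare [14].

LEMMA 2.3. *Let $0\le y\in L^4(\mathbb R)$ and $y_\pm=y(\cdot\pm t)$. Then*

$$\int(y_+-y)^4\le18\int_{\{\max(y_+,y_-)\le2y\}}\big((y^2-y_+y_-)^+\big)^2 .$$

PROOF. Let $\beta=(y-y_+)^+$ and $\beta_-=\beta(\cdot-t)$. By translation invariance,

$$\int\beta^4=\int y(\beta^3-\beta_-^3)\le3\int\beta^2\,y(\beta-\beta_-)^+ .$$

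Where $\beta>\beta_-$, we have $y_+=y-\beta$ and $y_-\le y+\beta_-\le2y$, so that $y(\beta-\beta_-)\le y^2-y_+y_-$. Cauchy–Schwarz now bounds $\int\beta^4$ by nine times the integral on the right of the statement. Replacing $t$ by $-t$ treats $(y_+-y)^+$. □

The heart of the argument is that, after a Gaussian factor is removed, the likelihood of any randomization of a Gaussian shift is a Laplace transform in the parameter. This gives one-sided constraints on its second and fourth differences, which we transfer to $\psi$. Write $\mu_t$ for the translate of $\mu$ by $t$.

PROPOSITION 2.4. *Given $a_0>0$ and $1<\kappa<4$, there are $C,\eta_0>0$ with the following property. Let $\mu$ have a density, let at least half of the numbers $t_1,\dots,t_N$ equal $t$, and let*

$$P_\theta=\bigotimes_{i\le N}\mu_{\theta t_i},\qquad G_\theta=\mathcal N(a\theta,1),\qquad\theta\in\{0,\pm1,\pm2\},$$

*with $0\le a\le a_0$. If these families are at distance less than $\eta$, where $N^{-1/2}\le\eta\le\eta_0$, then*

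$$\omega(t)\le\kappa^{-1}\omega(2t)+C\eta/\sqrt N .$$

PROOF. Put $\varepsilon=\eta/\sqrt N$, $\psi_\theta=\psi(\cdot-\theta t)$ and $J=\{i:t_i=t\}$. Expectations are taken under $P_0$. Kernels increase affinities, so

$$|\rho(P_\theta,P_{\theta'})-\rho(G_\theta,G_{\theta'})|\le2\eta.\tag{2.3}$$

In particular $\rho(P_\theta,P_{\theta'})\ge c$, which gives $\|\psi_\theta-\psi_{\theta'}\|_2^2\le C/N$.

*Step 1: the Gaussian constraints.* Choose $K$ with $H(KG_\theta,P_\theta)<\eta$ for all $\theta$. After a slight smoothing, we may assume that $K$ has a transition density. Let $p_\theta$ and $q_\theta$ be the densities of $P_\theta$ and $KG_\theta$, and set

$$R_\theta=e^{a^2\theta^2/4}\sqrt{p_\theta/p_0},\qquad r_\theta=e^{a^2\theta^2/4}\sqrt{q_\theta/p_0},\qquad d=\max_\theta|R_\theta-r_\theta| .$$

Then $R_0=1$, $ER_\theta^2\le C$ and $Ed^2\le C\eta^2$.

At each sample point, $r_\theta^2=\int e^{a\theta y}\pi(dy)$ for a positive measure $\pi$. Suppose that $r_0>0$, and put $z_\theta=r_\theta r_{-\theta}/r_0^2$. Then $z_\theta^2$ is the mean of $\cosh(a\theta(y-y'))$ under the normalized measure $\pi\otimes\pi$. Thus $z_\theta\ge1$, and $\cosh2x=2\cosh^2x-1$ gives $z_2^2\ge2z_1^4-1$. Since $\kappa<4$, there is $c_\kappa>0$ such that

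$$\log z_2\ge\kappa\log z_1\qquad\text{whenever }\log z_1\le c_\kappa.\tag{2.4}$$

For $\theta=1,2$, let $Z_\theta=R_\theta R_{-\theta}$ and $U_\theta=\log Z_\theta\in[-\infty,\infty)$. From $r_\theta r_{-\theta}\ge r_0^2$ we get

$$(1-Z_\theta)^+\le d\,(3+R_\theta+R_{-\theta}).\tag{2.5}$$

Also $EZ_\theta\le e^{a^2\theta^2/2}\rho(P_\theta,P_{-\theta})\le1+C\eta$ by (2.3). Together these give $E|Z_\theta-1|\le C\eta$, whence

$$E\min(1,|U_\theta|)\le C\eta.\tag{2.6}$$

The variable $U_\theta$ is a constant plus a sum of independent terms. The term of index $i\in J$ is $u_\theta(e_i)$, where $u_\theta=\log(\psi_\theta\psi_{-\theta}/\psi^2)$.

*Step 2: small values of one term.* We claim that $u=u_\theta(e_1)$ satisfies

$$E\min(u^2,\eta^2)\le C\varepsilon^2.\tag{2.7}$$

Let $\varphi(x)=E[e^{\mathrm ixu};u>-\infty]$. By (2.6) and independence, $|\varphi(x)|^{N/2}\ge1/2$ for $|x|\le c/\eta$, so $1-|\varphi(x)|^2\le C/N$ there. It follows that $P(u=-\infty)\le C/N$. Averaging over $x$ gives

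$$E\big[\min((u-u')^2,\eta^2);\,u,u'>-\infty\big]\le C\varepsilon^2$$

for an independent copy $u'$. By Fubini's theorem, $E\min((u-u_*)^2,\eta^2)\le C\varepsilon^2$ for some real $u_*$. It remains to show that $|u_*|\le C\varepsilon$.

Let $v=e^{u/2}$. A geometric mean lies between its arguments, so $E(v-1)^2\le C/N$. Moreover,

$$Ev^2=1-\tfrac12\|\psi_\theta-\psi_{-\theta}\|_2^2-\int_{\{\psi=0\}}\psi_\theta\psi_{-\theta}=1+O(1/N).$$

Hence $|E(v-1)|\le C/N$. The event $\Omega=\{|u-u_*|\le\eta\}$ has probability at least $1-C/N$, so Cauchy–Schwarz on its complement gives $|E[v-1;\Omega]|\le C/N$. On $\Omega$ we have $|v-e^{u_*/2}|\le e^{u_*/2}|u-u_*|$. Therefore

$$|e^{u_*/2}-1|\,P(\Omega)\le C/N+Ce^{u_*/2}\varepsilon .$$

Since $1/N\le\varepsilon\le\eta_0^2$, this yields $|u_*|\le C\varepsilon$ and proves (2.7).

*Step 3: from the block to one term.* Call $i\in J$ exceptional if $\max(|u_1(e_i)|,|u_2(e_i)|)>\eta$. By (2.7), this has probability at most $C/N$. Let $R_\theta^{(i)}$ and $U_\theta^{(i)}$ be obtained by deleting the $i$th factor or term. Let $\Omega_i$ be the event that all $R_\theta^{(i)}\le C_1$, that $|U_1^{(i)}|,|U_2^{(i)}|\le C_1\eta$, and that at most $C_1$ indices other than $i$ are exceptional. This event is independent of $e_i$. By Markov's inequality and (2.6), it has probability at least $1/2$ if $C_1$ is large and $\eta_0$ is then taken small.

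Suppose that a function $w$ satisfies $0\le w\le C(|u_1|+|u_2|)$, and that $w(e_i)\le C(d+\eta)$ on $\Omega_i$ for each $i\in J$. Then

$$Ew(e_1)^2\le C\varepsilon^2.\tag{2.8}$$

Indeed, (2.7) bounds the nonexceptional contribution. At any sample point, at most $C_1+1$ exceptional indices $i$ can have $\Omega_i$ occur. By independence, $N/4$ times the exceptional contribution is thus at most

$$\sum_{i\in J}E[w(e_i)^2;\,i\text{ exceptional},\,\Omega_i]\le C\,E(d+\eta)^2\le C\eta^2 .$$

*Step 4: two applications.* First take $w=(1-e^{u_1})^+\mathbf 1\{\max(\psi_1,\psi_{-1})\le4\psi\}$. If $\Omega_i$ occurs and $w(e_i)>0$, then $R_{\pm1}\le4C_1$ and $Z_1\le e^{u_1(e_i)}+C\eta$. So (2.5) gives $w(e_i)\le C(d+\eta)$. As $(1-e^{u/2})^+\le(1-e^u)^+$, (2.8) yields

$$\int_{\{\max(\psi_1,\psi_{-1})\le4\psi\}}\Big(\big(\psi-\sqrt{\psi_1\psi_{-1}}\big)^+\Big)^2\le C\varepsilon^2.\tag{2.9}$$

Set $\Xi=\max_{|\theta|\le2}(\sqrt{\psi_\theta}-\sqrt\psi)^2$. Lemma 2.3 with $y=\sqrt\psi$, and the triangle inequality in $L^4$, give $\|\Xi\|_2\le C\varepsilon$.

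Next let $\mathcal O=\{\psi>0,\ \Xi\le c_1\psi\}$. Choose $c_1$ so small that $\psi_\theta\le4\psi$ and $|u_1|,|u_2|\le c_\kappa/4$ on $\mathcal O$. Take $w=(\kappa u_1-u_2)^+\mathbf 1_{\mathcal O}$. If $\Omega_i$ occurs and $e_i\in\mathcal O$, then the $R_\theta$ are bounded and $|U_\theta|\le c_\kappa/2$. When $d$ is below a small constant, $|\log z_\theta-U_\theta|\le Cd$ and (2.4) applies, giving $w(e_i)\le C(d+\eta)$. For larger $d$, the same bound holds because $w$ is bounded. Thus

$$\int_{\mathcal O}\psi^2\big((\kappa u_1-u_2)^+\big)^2\le C\varepsilon^2.\tag{2.10}$$

*Step 5: conclusion.* On $\mathcal O$, expanding the logarithm gives $\psi u_\theta=\nabla^2_{\theta t}\psi+O(\Xi)$. Off $\mathcal O$, all the $\psi_\theta$ are $O(\Xi)$. Hence (2.10) implies

$$\|(\kappa\nabla_t^2\psi-\nabla_{2t}^2\psi)^+\|_2\le C\varepsilon .$$

So the positive part of $\nabla_t^2\psi$ has norm at most $\kappa^{-1}\omega(2t)+C\varepsilon$. Its negative part is at most $2(\psi-\sqrt{\psi_1\psi_{-1}})^+$ on $\mathcal O$ and is $O(\Xi)$ elsewhere. By (2.9), it has norm at most $C\varepsilon$. □

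PROOF OF THEOREM 2.1, (i) ⇒ (ii). Write $\Delta_n=\Delta_n(\sigma_n)$ and $\rho(u)=\rho(\mu,\mu_u)$. Comparing constant signals gives, for all $|u|\le c$,

$$\big|\rho(u)^n-\exp(-nu^2/(8\sigma_n^2))\big|\le2\Delta_n.\tag{2.11}$$

Since $\rho(c)<1$, we have $\sigma_n/\sqrt n\to0$. Taking $u=\sigma_n/\sqrt n$ at the sample sizes $n$ and $2n$ shows that $\sigma_{2n}/\sigma_n\to1$, so $\sigma_n=n^{o(1)}$. It also follows from (2.11) that $\rho(u)\to1$ as $u\to0$. Thus $\mu$ is the total variation limit of its convolutions with uniform laws, and it has a density.

Let $D$ be the largest power of two with $D^{2m+1}\le n/\sigma_n^2$, and let $N=n/D$. Both tend to infinity. Fix a smooth $\chi$, supported in $(0,1)$ and equal to one on $[1/4,3/4]$. For a suitable $c_A>0$ and $0<t\le c_AD^{-m}$, the functions

$$f(x)=t\sum_{k=1}^D\theta_k\,\chi(Dx-k+1),\qquad\theta_k\in\{0,\pm1,\pm2\},\tag{2.12}$$

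belong to the ball. On this subfamily, (1.1) is the $D$-fold product of the family $(P_\theta)$ of Proposition 2.4, with $t_i=t\chi(i/N)$. By sufficiency, (1.3) reduces to the $D$-fold product of $(G_\theta)$, with $a=t\sqrt N\|\chi\|_2/\sigma_n\le C$.

When $\Delta_n\le1$, Lemma 2.2, used in both directions, allows us to take $\eta=C\Delta_n/\sqrt D+N^{-1/2}$. For every $1<\kappa<4$ and all large $n$, therefore,

$$\omega(t)\le\kappa^{-1}\omega(2t)+C\Big(\frac{\Delta_n}{\sqrt n}+\frac1N\Big),\qquad0<t\le c_AD^{-m}.\tag{2.13}$$

Eventually $D$ at most doubles when $n$ doubles. So each small $t$ lies in $[c_A(2D)^{-m},c_AD^{-m}]$ for some large $n$, and we use (2.13) with that $n$.

We now iterate, as in Marchaud's inequality. If the last term of (2.13) is $o(t^{1+\delta})$ with $0<\delta<1$, choose $\kappa>2^{1+\delta}$. The function $\bar\omega(t)=\omega(t)/t^{1+\delta}$ then satisfies

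$$\bar\omega(t)\le(2^{1+\delta}/\kappa)\,\bar\omega(2t)+o(1),$$

and hence tends to zero.

Since $n=t^{-2-1/m+o(1)}$ and $N=t^{-2+o(1)}$, this applies with some $\delta>0$, and so $I<\infty$. Then $\rho(u)=1-Iu^2/8+o(u^2)$, and (2.11) at $u=n^{-1/2}$ gives $\sigma_n^2\to1/I$.

If $m\le1/2$, take (2.12) with $D=n$, $t=c_An^{-m}$ and all $\theta_k=1$. This signal vanishes at the design points while $n\|f\|_2^2\ge c$, which contradicts $\Delta_n\to0$. Hence $m>1/2$. Now $n\asymp t^{-2-1/m}$ and $N\asymp t^{-2}$, so the last term of (2.13) is $o(t^{1+1/(2m)})$. A second use of the iteration proves (2.1). □

**3. Quantile filtering, thresholding and sufficiency.** Since (iii) trivially implies (i), it remains to prove (ii) ⇒ (iii). We prove a quantitative statement. Let $(\phi_l)_{l\ge0}$ satisfy $\phi_0=1$ and

$$2^{-\delta_2}\le\frac{\phi_{l+1}}{\phi_l}\le2^{-\delta_1},\qquad\omega(t)^2\le Ct^2\phi_l\quad\text{for }0<t\le2^{-l/2},\tag{3.1}$$

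where $0<\delta_1\le\delta_2<1$. This implies $I<\infty$. In this section, $D$ is the largest power of two with $D^{2m+1}\le n$, and $N=n/D=2^L$. Thus $N\asymp D^{2m}$.

THEOREM 3.1. *If $m>1/2$ and* (3.1) *holds with $\delta_2<\min(1,sp)$, then $\Delta_n(I^{-1/2})^2\le CD\phi_L$.*

Let us first deduce (ii) ⇒ (iii). Under (2.1), $m>1/2$. Since also $sp>p/2>1/(2m)$, we can take $\delta_1=1/(2m)<\delta_2<\min(1,sp)$. The numbers $\epsilon_l=\sup_{0<t\le2^{-l/2}}\omega(t)^2t^{-2-2\delta_1}$ decrease to zero. The sequence

$$\phi_l=2^{-\delta_1l}\max_{j\le l}2^{-(\delta_2-\delta_1)(l-j)}\epsilon_j/\epsilon_0$$

satisfies (3.1), and $D\phi_L=o(DN^{-1/(2m)})=o(1)$.

To prove Theorem 3.1, rescale so that $I=1$. By embedding, we may assume that $q=\infty$ and $p\le2$; this does not change $\min(1,sp)$. Fix

$$\delta_2<\nu<\nu'<\min(1,sp).$$

We need a multiscale measure of the size of a vector $h$ whose length is a multiple of $2^L$. For $0\le l\le L$, let $\mathcal B_l$ be the partition of the indices into consecutive blocks of length $2^l$, and let $\Pi_l$ be the projection which averages over these blocks. Set $\Pi_l=0$ for $l>L$ and $Q_l=\Pi_l-\Pi_{l+1}$. With $\|\cdot\|$ the Euclidean norm, define

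$$\lambda_B=|B|^{-1/2}\Big|\sum_{i\in B}h_i\Big|,\qquad T(h)=\max_{0\le l\le L}2^{\nu(L-l)}\Big(\|Q_lh\|^2+\sum_{B\in\mathcal B_l}\lambda_B^4e^{4\lambda_B}\Big).$$

Call two families indexed by $h$ *$\varepsilon(h)$-close* if there are kernels in both directions, not depending on $h$, whose Hellinger error at every $h$ is at most $\varepsilon(h)$. Such errors add under composition. They are unchanged when the same independent experiment is adjoined to both families.

PROPOSITION 3.2. *Assume* (3.1) *and $I=1$. For every $L\ge0$ and every multiple $n$ of $2^L$, the families $P_h=\bigotimes_{i\le n}\mu_{h_i}$ and $\mathcal N(h,\mathrm{Id})$, $h\in\mathbb R^n$, are $C\sqrt{\phi_LT(h)}$-close. The constant does not depend on $L$ or $n$.*

The proof is in the Appendix. We will apply the proposition to the error of a preliminary estimator. As in [2], that estimator thresholds the wavelet coefficients of filtered data.

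We use the following standard bound. If $J$ runs over the dyadic intervals of length $2^{-j}$ and $P$ over the polynomials of degree at most $\lfloor m\rfloor$, then

$$\sum_J\inf_P\sup_J|f-P|^p\le C2^{-j(mp-1)}.\tag{3.2}$$

Indeed, there are piecewise polynomials $S_j$ on these partitions with $\|f-S_j\|_p\le C2^{-jm}$ ([10], Chapter 12). Apply the equivalence of norms on polynomials to $S_{i+1}-S_i$ and sum over $i\ge j$. Since $B^m_{p,\infty}\subset B^{s'}_{2,\infty}$ for $1/2<s'<\min(s,1)$, we also have

$$\sum_J\sup_{x,x'\in J}|f(x)-f(x')|^2\le C2^{-j(2s'-1)}.\tag{3.3}$$

LEMMA 3.3. *Let $F\in\mathbb R^{n/2}$ list the values of $f$ at the even design points. There is an estimator $\hat F$, based on the odd observations, such that*

$$E\min\big(T(F-\hat F),n\big)\le CD$$

*uniformly over the ball. The same holds with the parities exchanged, and with standard Gaussian noise.*

PROOF. We may assume that $n$ is large.

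*The filter.* Since $I<\infty$, the density $g$ is continuous. Choose $x_0$ with $g(x_0)>0$ and let $\alpha=\mu((-\infty,x_0])$. Divide the odd observations into blocks of dyadic length $b\asymp\log^2n$. By Hoeffding's inequality, there is $x_1>0$ such that the order statistic $e^*$ of rank $\lceil\alpha b\rceil$ among $b$ errors satisfies

$$P(|e^*-x_0|>x)\le2e^{-cbx^2},\qquad0<x\le x_1 .$$

Let $\bar e$ be $e^*$ clipped to $[x_0-x_1,x_0+x_1]$. Define $Y\in\mathbb R^{n/2}$ by replacing each observation with the corresponding order statistic of its block, minus $E\bar e$.

Outside an event of probability $O(1/n)$, $Y$ equals $Y^*=F+\beta+\zeta$. Here $\zeta$ is constant on blocks, with independent values distributed as $\bar e-E\bar e$. Each $|\beta_i|$ is at most the oscillation of $f$ on the corresponding interval of length $2b/n$, so (3.3) gives $\|\beta\|^2\le Cb(b/n)^{2s'-1}\le C$. Consequently, for each unit vector $w$, the variable $z_w=\langle w,Y^*-F\rangle$ satisfies

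$$P(|z_w|>x)\le Ce^{-cx^2}.\tag{3.4}$$

It suffices to prove $ET\le CD$ when the estimator below is computed from $Y^*$.

*Thresholding.* We use a discrete version of Alpert's basis [1]. Let $\mathcal V_j$ consist of the vectors which are polynomials of degree at most $\lfloor m\rfloor$ on each block of $\mathcal B_j$. At level $1\le j<L$, take an orthonormal basis of $\mathcal V_{j-1}\ominus\mathcal V_j$. At level $L$, take one of $\mathcal V_{L-1}$. Choose each vector of level $j$ to be supported by one block of $\mathcal B_j$.

There are boundedly many such vectors per block, and each is a polynomial on both halves of its block. Its entries are therefore $O(2^{-j/2})$, and its increments within each half are $O(2^{-3j/2})$. Below level $L$, the vectors are orthogonal to polynomials. Writing $k=L-j$, we get from (3.2) and $N\asymp D^{2m}$ that

$$\sum_{w\text{ of level }j}|\langle w,F\rangle|^p\le C2^{jp/2}(2^j/n)^{mp-1}\le CD2^{-spk},\qquad j<L.$$

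Let $\hat F$ be obtained by soft thresholding, with threshold $C_0\sqrt k$ at level $j$. The coefficients $c_w$ of $h=F-\hat F$ satisfy

$$|c_w|\le\min\big(|\langle w,F\rangle|,2C_0\sqrt k\big)+\big(|z_w|-C_0\sqrt k\big)^+ .\tag{3.5}$$

Level $j$ has $O(D2^k)$ vectors. For $C_0$ large and $r\in\{2,4\}$, it follows that

$$E\sum_{w\text{ of level }j}|c_w|^r\le C(1+k)^2D2^{-spk}+CD2^{-k}\le CD2^{-\nu'(L-j)}.\tag{3.6}$$

*The bound on $T$.* Let $h^{[j]}$ be the component of $h$ at level $j$. For $B\in\mathcal B_l$, the properties of the basis give

$$\|Q_lh\|\le C\sum_j\min(1,2^{l-j})\|h^{[j]}\|,\qquad\lambda_B\le C\sum_{j\ge l}2^{-(j-l)/2}\sum_w|c_w| .$$

The last sum is over the vectors of level $j$ whose block contains $B$. Now put $k=L-l$. Minkowski's inequality, (3.6) and $0<\nu'<1$ yield

$$E\|Q_lh\|^2+E\sum_{B\in\mathcal B_l}\lambda_B^4\le CD2^{-\nu'k}.$$

By (3.5), $\lambda_B$ is at most $C\sqrt k$ plus a combination of the $|z_w|$ with bounded total weight. So (3.4) gives $E\lambda_B^4e^{x\lambda_B}\le C_x2^k$ for each fixed $x$. By Hölder's inequality, for $0<\epsilon<1$,

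$$E\sum_{B\in\mathcal B_l}\lambda_B^4e^{4\lambda_B}\le C_\epsilon(D2^{-\nu'k})^{1-\epsilon}(D4^k)^\epsilon .$$

Choose $\epsilon$ with $\nu'(1-\epsilon)-2\epsilon>\nu$, and bound the maximum defining $T$ by a sum. □

PROOF OF THEOREM 3.1. We use Nussbaum's sample splitting [17]. Keep the odd observations and compute $\hat F$ from them. Subtract $\hat F$ from the even observations, apply the kernel of Proposition 3.2, and add $\hat F$ back. Up to a Hellinger error, this makes the even noise standard Gaussian.

For two laws with a common first marginal, $H^2$ is the expectation of the conditional $H^2$. The squared error is therefore at most

$$CE\min(\phi_LT,1)\le C\phi_LE\min(T,n)\le CD\phi_L .$$

The reverse kernel has the same bound. Repeat the operation on the odd observations, using the Gaussian half for the preliminary estimator. Thus (1.1) is within $C\sqrt{D\phi_L}$ of standard Gaussian regression.

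As in [6], Gaussian regression is equivalent to (1.3) with $f$ replaced by the step function with values $f(i/n)$. By (3.3), restoring $f$ costs at most $Cn^{1-2s'}$ in $H^2$. Finally, $D\phi_L\ge cn^{-(2m\delta_2-1)/(2m+1)}$, and

$$(2s-1)(2m+1)-(2msp-1)=(2m+1)(2-p)(m-1/p)\ge0 .$$

Hence $(2m\delta_2-1)/(2m+1)<\min(2s-1,1)$. Taking $s'$ close to $\min(s,1)$ gives $n^{1-2s'}\le CD\phi_L$. □

**4. Concluding remarks on the size of the distance.** When $\omega$ behaves like a power, more can be said. Below the threshold, the regression data cannot be simulated from (1.3), even if the noise level there is lowered by a power of $n$.

THEOREM 4.1. *Let $m>1/2$ and $\omega(t)\asymp t^{1+\delta}$ as $t\downarrow0$, with $0<\delta<1$.*

(a) *Suppose that $2m\delta<1$ and $\sigma_n\ge n^{-\gamma}$, where $0\le\gamma<(1-2m\delta)/(4m(1+\delta))$. Then the deficiency for simulating* (1.1) *from* (1.3) *tends to its maximal value $\sqrt2$.*

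(b) *If $2m\delta\ge1$, then $\Delta_n(I^{-1/2})\ge cn^{(1-2m\delta)/(4m+2)}$ for large $n$. This is the exact order when $\delta<sp$.*

PROOF. (b) The derivation of (2.13), with $\sigma_n=I^{-1/2}$, applies to all large $n$ with $\Delta_n\le1$. For other large $n$, the lower bound is trivial. Take $\kappa>2^{1+\delta}$ and $t=2^{-j}c_AD^{-m}$, and iterate (2.13) $j$ times. For a large fixed $j$, we have $\kappa^{-j}\omega(2^jt)\le\omega(t)/2$. Hence $t^{1+\delta}\le C(\Delta_n/\sqrt n+t^2)$, which is the lower bound. The upper bound is Theorem 3.1 with $\phi_l=2^{-\delta l}$.

(a) We may take $\sigma_n=n^{-\gamma}$. Define $D$ and $N$ as in Section 2, and set $u=n^{-\epsilon}D^{-m}$. By the assumption on $\gamma$, we can choose $\epsilon>0$ so that $nu^{2+2\delta}\to\infty$. Fix an integer $k\ge\max(2,1/\epsilon)$. Use (2.12) with amplitude $u$ and coefficients in $\{0,\dots,k\}$. The Gaussian block is then $\mathcal N(a\theta,1)$, with $a\le Cn^{-\epsilon}$.

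Suppose that the deficiency stays bounded away from $\sqrt2$ along a subsequence. Keep $M=N/2$ observations of a block at which $\chi=1$. Lemma 2.2 gives a kernel $K$, with a transition density, such that

$$H\big(K\mathcal N(a\theta,1),\mu_{\theta u}^{\otimes M}\big)\le C/\sqrt D,\qquad\theta=0,\dots,k .$$

Let $q_x$ be the density of $K\mathcal N(x,1)$. Each ratio $\partial_x^jq_x/q_x$ is a conditional expectation of a Hermite polynomial of a standard Gaussian variable, so all its moments under $q_x$ are bounded. Therefore $\|\partial_x^k\sqrt{q_x}\|_2\le C$. The $k$th difference in $\theta$ of the root densities of $\mu_{\theta u}^{\otimes M}$ thus has squared norm

$$\sum_{|j|\le k}(-1)^j\binom{2k}{k+j}\rho(ju)^M\le C(D^{-1}+a^{2k})\le C/D.\tag{4.1}$$

Write $\rho(v)=\int\cos(v\zeta)\,\pi(d\zeta)$, where $\pi$ is the spectral measure of $\psi$. Then $\omega(v)^2=\int(2\sin(v\zeta/2))^4d\pi$. Averaging this identity gives $\pi(|\zeta|>1/v)\le Cv^{2+2\delta}$. Hence $\rho(v)=1-Iv^2/8+r(v)$, with $r(v)=O(|v|^{2+2\delta})$. Since $Mu^2\to0$,

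$$\rho(ju)^M=e^{-MIj^2u^2/8}+Mr(ju)+o(Mu^{2+2\delta}).$$

The first term is positive definite in $j$, so its contribution to (4.1) is nonnegative. The second contributes $MS(2k)$, where $S(x)=\int|2\sin(u\zeta/2)|^xd\pi$. The tail bound gives $S(3+\delta)\le Cu^{2+2\delta}$, while $S(4)\ge cu^{2+2\delta}$. By log-convexity, $S(2k)\ge cu^{2+2\delta}$. So (4.1) implies $nu^{2+2\delta}\le C$, a contradiction. □

For Laplace noise, the distance $\Delta_n(I^{-1/2})$ thus tends to $\sqrt2$ when $1/2<m<1$, stays away from zero when $m=1$, and has the exact order $n^{(1-m)/(4m+2)}$ when $m>1$.

REMARK 4.2. Theorem 2.1 concerns all bounded losses at once. When (2.1) fails, a particular quantity, such as the minimax quadratic risk, may still behave as in the Gaussian model. The kernels constructed here use the knowledge of $\mu$ and $m$, and we make no claim about adaptation to either.

## APPENDIX

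We begin with a bound, free of the dimension, on the score of a smoothed sum. Its use of exchangeability and Gaussian shifts follows Bonis [4].

LEMMA A.1. *Let $U_i$ be independent random vectors with $\|U_i\|\le1$, and let $\Lambda=\sum_i\operatorname{Cov}U_i$. Let $\Gamma$ be an independent Gaussian vector with covariance $\Sigma\ge\mathrm{Id}$. Let $\mathfrak s$ be the gradient of the log-density of $Y=\sum_iU_i+\Gamma$. Put $\tilde U_i=U_i'-U_i$, where the $U_i'$ are independent copies. Then, for every vector $a$, $E\langle a,\mathfrak s(Y)\rangle^2\le\|a\|^2$ and*

$$E\big(\langle a,Y-EY\rangle+\langle(\Sigma+\Lambda)a,\mathfrak s(Y)\rangle\big)^2\le C(1+\|\Lambda\|)\sum_iE\langle a,\tilde U_i\rangle^2\|\tilde U_i\|^2,$$

*where $C$ is absolute and $\|\Lambda\|$ is the operator norm.*

PROOF. We may center $\Gamma$. With $G=\Sigma^{-1}\Gamma$, we have $\mathfrak s(Y)=-E[G\mid Y]$, which proves the first claim.

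Let $\mathcal E(x)=\exp(\langle G,x\rangle-\langle x,\Sigma^{-1}x\rangle/2)$. For bounded $F$, a Gaussian shift followed by the exchange of $U_i$ and $U_i'$ gives

$$E\langle a,\tilde U_i\rangle\mathcal E(\tilde U_i)F(Y)=E\langle a,\tilde U_i\rangle F(Y+\tilde U_i)=-E\langle a,\tilde U_i\rangle F(Y).$$

Thus $R=\frac12\sum_i\langle a,\tilde U_i\rangle(\mathcal E(\tilde U_i)-1)$ has the same conditional mean given $Y$ as $\sum_i\langle a,U_i-EU_i\rangle$. The variable to be bounded is therefore $E[R-\langle\Lambda a,G\rangle\mid Y]$, and it suffices to bound $E(R-\langle\Lambda a,G\rangle)^2$.

Given $G$, the terms of $R$ are independent, so

$$E\operatorname{Var}(R\mid G)\le\sum_iE\langle a,\tilde U_i\rangle^2\big(e^{\|\tilde U_i\|^2}-1\big)\le C\sum_iE\langle a,\tilde U_i\rangle^2\|\tilde U_i\|^2 .$$

Let $(\tilde U_j^*)$ be an independent copy of $(\tilde U_j)$, and put $x_{ij}=\langle\tilde U_i,\Sigma^{-1}\tilde U_j^*\rangle\in[-4,4]$. Since $\sum_iE\tilde U_i\tilde U_i^\top=2\Lambda$,

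$$\begin{aligned}E\big(E[R\mid G]-\langle\Lambda a,G\rangle\big)^2&=\tfrac14\sum_{i,j}E\langle a,\tilde U_i\rangle\langle a,\tilde U_j^*\rangle(e^{x_{ij}}-1-x_{ij})\\&\le C\sum_{i,j}E\langle a,\tilde U_i\rangle^2x_{ij}^2\le C\|\Lambda\|\sum_iE\langle a,\tilde U_i\rangle^2\|\tilde U_i\|^2 .\qquad\square\end{aligned}$$

PROOF OF PROPOSITION 3.2. We first replace $(P_h)$ by an exponential family. In the presence of an auxiliary Gaussian sample, we then transport its sufficient statistic to a Gaussian vector, one Haar level at a time. A doubling argument finally removes the auxiliary sample. Levelwise Haar constructions go back to [5], and transport along a heat flow to [13, 18].

Write $T=T(h)$, $T_l=2^{-\nu(L-l)}T$ and $\varepsilon^2=\phi_LT$. The kernels will not depend on $h$, and $H\le\sqrt2$. So, in estimating their errors, we may assume that $\varepsilon$ is below a small constant. Since $\delta_2<\nu<1$,

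$$2^{-l}\le\phi_l,\qquad\sum_{l\le L}\sqrt{\phi_lT_l}\le C\varepsilon,\qquad\|h-\Pi_lh\|^2\le CT_{l\wedge L}.\tag{A.1}$$

*Step 1: the score.* Let $\xi=-2\psi'/\psi$ on $\{\psi>0\}$, with $\xi=0$ elsewhere. Under $\mu$, $E\xi=0$ and $E\xi^2=1$. Since $\psi'=0$ almost everywhere on $\{\psi=0\}$, (2.2) and (3.1) give

$$\|\psi(\cdot-t)-\psi(1+t\xi/2)\|_2^2\le Ct^2\phi_l,\qquad|t|\le2^{-l/2}.\tag{A.2}$$

For $l=0$, this holds for every $t$. Where $t\xi\le-4$, the function on the left is at least $\psi|t\xi|/4$. Taking $t=\pm2^{-l/2}$ and shifting $l$ proves the first bound below. The second follows by dyadic summation, since $\delta_2<1$:

$$E[\xi^2;\xi^2>2^l]\le C\phi_l,\qquad E\xi^2\min(1,2^{-l}\xi^2)\le C\phi_l.\tag{A.3}$$

*Step 2: an exponential family.* Let $\xi_i$ be $\xi$ evaluated at the $i$th observation, and let $\ell_i=\min\{l\ge0:\xi_i^2\le2^l\}$. With $\mathbf 1_i$ the $i$th coordinate vector, set

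$$V_i=\xi_i\Pi_{\ell_i}\mathbf 1_i,\qquad S=\sum_iV_i .$$

A large score is thus spread over a long block, and $\|V_i\|\le1$. Let $P_h^*$ be the product law proportional to $e^{\langle h,S\rangle}P_0$. We claim that

$$H(P_h,P_h^*)\le C\varepsilon.\tag{A.4}$$

Put $W_i=\langle h,V_i\rangle$. Normalizing a vector at most doubles its distance to a unit vector, and $H^2$ is subadditive over products. Hence, with expectations under $P_0$, $H^2(P_h,P_h^*)$ is at most a constant times

$$\sum_i\|\psi(\cdot-h_i)-\psi(1+h_i\xi/2)\|_2^2+\sum_iE(h_i\xi_i-W_i)^2+\sum_iEW_i^4e^{|W_i|}.$$

By (A.2), the first sum is at most $C\sum_{l\ge0}\phi_l\sum_i\min(h_i^2,2^lh_i^4)$. Moreover,

$$\sum_i\min(h_i^2,2^lh_i^4)\le4\|h-\Pi_lh\|^2+16\cdot2^l\sum_i(\Pi_lh)_i^4\le CT_{l\wedge L}.$$

By (A.3), the second sum is at most $C\sum_{l\ge0}\phi_l\|h-\Pi_lh\|^2$. For the third, write $\lambda_{l,i}=\lambda_B$ when $i\in B\in\mathcal B_l$. The event $\ell_i=l$ has probability at most $C2^{-l}\phi_l$. On it, $|W_i|\le\lambda_{l,i}$ if $l\le L$, and $W_i=0$ otherwise. All three sums are therefore at most $C\sum_{l\ge0}\phi_lT_{l\wedge L}\le C\varepsilon^2$, which proves (A.4).

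*Step 3: transport.* In this step and the next, we show that

$$P_h\otimes\mathcal N(h,\mathrm{Id})\quad\text{and}\quad\mathcal N(\sqrt2h,\mathrm{Id})\quad\text{are }C\varepsilon\text{-close}.\tag{A.5}$$

By (A.4), we may replace $P_h$ with $P_h^*$. If $Z$ is the Gaussian observation, then $S+Z$ is sufficient.

Fix $0\le l\le L$. For $0\le\theta\le1$, set

$$M=\theta\Pi_l+(1-\theta)\Pi_{l+1},\qquad Y_\theta=MS+(2\,\mathrm{Id}-M^2)^{1/2}Z .$$

Let $\pi_\theta$ be the density of $Y_\theta$ when $h=0$, and let $\pi_\theta^h$ be the density proportional to $e^{\langle h,x\rangle}\pi_\theta(x)$. The endpoint $\theta=0$ at level $l$ is the endpoint $\theta=1$ at level $l+1$. The first family in this chain is that of $S+Z$. The last is $\mathcal N(2h,2\,\mathrm{Id})$, which is equivalent to $\mathcal N(\sqrt2h,\mathrm{Id})$. By (A.1), it suffices to show that $(\pi_1^h)$ and $(\pi_0^h)$ are $C\sqrt{\phi_lT_l}$-close.

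Let $v_\theta(x)=E[\partial_\theta Y_\theta\mid Y_\theta=x]$, computed at $h=0$. Since $S$ is bounded and $2\,\mathrm{Id}-M^2\ge\mathrm{Id}$, this field is smooth and Lipschitz in $x$, uniformly in $\theta\in[0,1]$. Its flow $\Phi_\theta$, started from the identity at $\theta=1$, consists of bijections carrying $\pi_1$ to $\pi_\theta$. The formula for the score in the proof of Lemma A.1 gives

$$\theta v_\theta(x)=Q_l\big(x+2\nabla\log\pi_\theta(x)\big).$$

The pullback of $\pi_\theta^h$ by $\Phi_\theta$ has density proportional to $e^{\langle h,\Phi_\theta\rangle}$ with respect to $\pi_1$. Differentiating the square root of this density in $\theta$, we see that the Hellinger error of $\Phi_0$, and of its inverse, is at most

$$\frac12\int_0^1\big(\operatorname{Var}_{\pi_\theta^h}\langle h,v_\theta\rangle\big)^{1/2}\,d\theta .$$

Let $a=Q_lh$, let $Y$ have density $\pi_\theta^h$, and let $\mathfrak s=h+\nabla\log\pi_\theta$ be its score. It remains to prove

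$$E\big(\langle a,Y-EY\rangle+2\langle a,\mathfrak s(Y)\rangle\big)^2\le C\theta^2\phi_lT_l.\tag{A.6}$$

*Step 4: proof of* (A.6). The vector $Y$ has the form required in Lemma A.1, with $U_i=MV_i$ and $\Sigma=2\,\mathrm{Id}-M^2$. The observations are now independent, with densities $\varrho_i\propto e^{\langle h,U_i\rangle}$ relative to $\mu$. Denote the corresponding expectation and variance by $E_i$ and $\operatorname{Var}_i$. Put

$$\tau_i=\sum_{k=l}^L2^{-k/2}\lambda_{k,i}e^{\lambda_{k,i}},\qquad\beta_i^2=\phi_l(1+2^l\tau_i^2).$$

By Minkowski's inequality and $\nu<1$,

$$\Big(\sum_i\tau_i^4\Big)^{1/4}\le\sum_{k=l}^L(2^{-k}T_k)^{1/4}\le C(2^{-l}T_l)^{1/4}.$$

Since $\varepsilon$ is small, $\tau_i\le1/2$. As $\tau$ is constant on the blocks of $\mathcal B_l$, we also get $2^l\tau_i^2\le C\sqrt{T_l}$. Finally, $|a_i|\le\tau_i$. These facts yield

$$\beta_i\le C,\qquad\sum_ia_i^2\beta_i^2\le C\phi_lT_l.\tag{A.7}$$

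The exponent $\langle h,U_i\rangle$ is a convex combination of two terms $\xi_i(\Pi_kh)_i$ with $k\ge\max(l,\ell_i)$. Hence $|e^{\langle h,U_i\rangle}-1|\le\tau_i|\xi_i|$. The normalizing constant of $\varrho_i$ is thus at least $1/2$, and

$$|\varrho_i-1|\le2\tau_i(1+|\xi_i|).$$

Let $\xi_i^\circ=\xi_i\mathbf 1\{\ell_i\le l\}$. Under $\mu$, (A.3) and Cauchy–Schwarz give $E|\xi_i^\circ|^3\le C(2^l\phi_l)^{1/2}$, and (A.3) also gives $2^{-l}E(\xi^2\wedge2^l)^2|\xi|\le C2^{l/2}\phi_l$. It follows that

$$|E_i\xi_i^\circ|+|\operatorname{Var}_i\xi_i^\circ-1|\le C\beta_i,\qquad2^{-l}E_i(\xi_i^2\wedge2^l)^2\le C\beta_i^2.\tag{A.8}$$

For $l<k\le L$, we have $\varrho_i\le2e^{\lambda_{k,i}}\le C(1+T_k)$ on $\{\ell_i=k\}$. Therefore

$$E_i[|\xi_i|;\ell_i=k]\le E_i[\xi_i^2;\ell_i=k]\le C\phi_k(1+T_k),\qquad\sum_{k\le L}\phi_k(1+T_k)\le C.\tag{A.9}$$

We now use the identities

$$U_i=\xi_i^\circ M\mathbf 1_i+\sum_{k=l+1}^L\xi_i\mathbf 1\{\ell_i=k\}\Pi_k\mathbf 1_i,\qquad Ma=\theta a,\qquad\langle a,U_i\rangle=\theta a_i\xi_i^\circ .$$

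At most one term in the formula for $U_i$ is nonzero, and $M$ and the $\Pi_k$ are contractions. So (A.7)–(A.9) give $\sum_iE_i\langle x,U_i\rangle^2\le C\|x\|^2$ for all $x$, and hence $\|\Lambda\|\le C$.

Next, $\|U_i\|^2\le2^{-l}(\xi_i^2\wedge2^l)$. By (A.7) and (A.8),

$$\sum_iE\langle a,\tilde U_i\rangle^2\|\tilde U_i\|^2\le C\theta^2\sum_ia_i^2\beta_i^2\le C\theta^2\phi_lT_l .$$

Lastly,

$$(\Lambda-M^2)a=\theta M\big(a_i(\operatorname{Var}_i\xi_i^\circ-1)\big)_i-\theta\sum_{k=l+1}^L\Pi_k\big(a_i\,E_i\xi_i^\circ\,E_i[\xi_i;\ell_i=k]\big)_i .$$

By (A.7)–(A.9), this vector has squared norm at most $C\theta^2\phi_lT_l$. Since $2a=(\Sigma+\Lambda)a-(\Lambda-M^2)a$, the two bounds of Lemma A.1 give (A.6). This proves (A.5).

*Step 5: removing the auxiliary sample.* For $1\le k\le L$, let $J_k$ be the set of indices congruent to $2^{k-1}$ modulo $2^k$. Let $J_{L+1}$ be the set of multiples of $2^L$. These sets partition the indices. Define $h_i^*=(\Pi_kh)_i$ for $i\in J_k$.

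The vector $h-h^*$ is the sum, over $0\le l\le L$, of the restrictions of $Q_lh$ to the multiples of $2^l$. Since $Q_lh$ is constant on the blocks of $\mathcal B_l$ and $I=1$,

$$H(P_h,P_{h^*})\le\|h-h^*\|\le\sum_{l\le L}2^{-l/2}\|Q_lh\|\le C\varepsilon .$$

Under $P_{h^*}$, the observations in $J_{L+1}$ are ancillary. For $k\le L$, the set $J_k$ meets each block of $\mathcal B_k$ exactly once. So $P_{h^*}$ is equivalent to $\bigotimes_{k=1}^LP_{h^{(k)}}$, where $h^{(k)}\in\mathbb R^{n/2^k}$ lists the means of $h$ over the blocks of $\mathcal B_k$.

Let $G_k=\mathcal N(2^{-k/2}h,\mathrm{Id})$. Its component in the range of $\Pi_k$ is equivalent to $\mathcal N(h^{(k)},\mathrm{Id})$. The orthogonal component has a mean of norm at most $C(2^{-k}T_k)^{1/2}$. Thus $G_k$ is $C(2^{-k}T_k)^{1/2}$-close to $\mathcal N(h^{(k)},\mathrm{Id})$. Likewise, $G_{k-1}$ is $C(2^{-k}T_k)^{1/2}$-close to $\mathcal N(\sqrt2h^{(k)},\mathrm{Id})$.

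At level $l$, the Haar norm and the quantities $\lambda_B$ of $h^{(k)}$ are $2^{-k/2}$ times those of $h$ at level $l+k$. Hence $T(h^{(k)})\le2^{-k}T$, when it is computed with top level $L-k$. Also $\phi_{L-k}\le2^{\delta_2k}\phi_L$. Applying (A.5) to $h^{(k)}$, we find that $P_{h^{(k)}}\otimes G_k$ and $G_{k-1}$ are close with error

$$C(2^{-k}T_k)^{1/2}+C2^{-(1-\delta_2)k/2}\varepsilon .$$

By (A.1), these errors sum to at most $C\varepsilon$.

The family $G_L$ is $C\varepsilon$-close to an ancillary one, because $2^{-L/2}\|h\|\le C\varepsilon$. Adjoin it, and then absorb $P_{h^{(L)}},\dots,P_{h^{(1)}}$ in turn. The result is $G_0=\mathcal N(h,\mathrm{Id})$, with total error at most $C\varepsilon$ in each direction. □
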